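\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newcommand{\eqd}{\stackrel{\rm d}{=}}
\newcommand{\tg}{\tilde g}
\newcommand{\ii}{{\rm i}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\noindent
{\bf\large Symmetrized models of directed polymers and a Bougerol identity}

\vspace{3mm}
\begin{quote}\small
Last passage percolation is exactly solvable in five symmetry classes. Three
of the solutions have been extended to positive temperature, in the setting
of the log-gamma polymer. We treat the other two. For an environment with a
point reflection symmetry, the square root of the partition function,
multiplied by an independent standard Gaussian, is shown to be distributed as
the difference of two independent unsymmetrized partition functions. The
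identity holds at every temperature and has a multi-point form. A similar
identity is obtained for environments symmetric about both diagonals, at the
critical value of the diagonal parameter. Consequences include limit laws for
the free energy and an identity for the stochastic heat equation.
\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
Imposing a symmetry on a last passage percolation model can lead to
unexpectedly simple formulas. For example, fill an $n\times n$ square with
independent geometric variables of parameter $q_iq_j$, and let $L_n$ be the
largest sum collected by an up/right path between opposite corners. Define
$L^\bullet_{2n}$ in the same way for a $2n\times 2n$ square, with
$q_{2n+1-i}=q_i$, whose entries are constrained to be invariant under
reflection in its centre. Then
\begin{equation}\label{1.1}
{\rm Pr}(L^\bullet_{2n}\le 2l)=\big({\rm Pr}(L_n\le l)\big)^2 ,
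\end{equation}
and the right hand side is an average over the group $U(l)\oplus U(l)$.

This is one of five random matrix formulas going back to Baik and Rains
\cite{BR01a,BR01}, and derived from non-intersecting paths by Forrester and
Rains \cite{FR07}. The other four concern environments with no symmetry, with
symmetry about the diagonal, about the anti-diagonal, and about both.

At positive temperature the maximum over paths becomes a sum, and the
solvable model is Sepp\"al\"ainen's log-gamma polymer \cite{Se12}. The law of
its partition function was found by Corwin, O'Connell, Sepp\"al\"ainen and
Zygouras \cite{COSZ14}. The programme of lifting the symmetrized models was
begun by O'Connell, Sepp\"al\"ainen and Zygouras \cite{OSZ14}, who solved the
diagonal symmetry, and continued by Bisi, O'Connell and Zygouras
\cite{BOZ21}, who solved the anti-diagonal one. We know of no earlier solution
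for the two remaining classes, which are the subject of Sections 6 and 7 of
\cite{FR07}. The closest results concern the half-space point-to-line polymer
\cite{BZ19,BW23}. That model and the doubly symmetric one agree at zero
temperature, up to a factor of two. At positive temperature they differ, one
being a sum of point-to-point partition functions and the other a sum of
their squares.

Our aim is to treat these two classes. Let $Z',Z''$ be independent partition
functions of the $m\times n$ log-gamma polymer, let $Z^\bullet$ be the
partition function of the $2m\times 2n$ model with a point reflection
symmetry, and let $N$ be an independent standard Gaussian. We prove that, for
all admissible row and column parameters,
\begin{equation}\label{1.2}
N\sqrt{Z^\bullet}\;\eqd\;Z'-Z'' .
\end{equation}
This determines the law of $Z^\bullet$. At zero temperature the Gaussian
disappears and the difference becomes a maximum, leaving (\ref{1.1}) in its
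form for exponential variables. (The form for geometric variables is not a
limit of the log-gamma model.) The shape of (\ref{1.2}) is that of Bougerol's
identity \cite{Bo83} for a Brownian motion $B$, namely
$N(\int_0^\tau e^{2B_s}ds)^{1/2}\eqd\sinh B_\tau$.

The proof of (\ref{1.1}) in \cite{FR07} splits a domino tableau into two
ordinary tableaux according to parities, and parity has no meaning for real
weights. In its place we construct a bijection from symmetric environments to
positive definite nearest neighbour matrices, under which $Z^\bullet/2$
becomes an entry of the inverse matrix.

Section 2 recalls what is needed about the log-gamma polymer. The bijection
is constructed in Section 3 and related to lattice paths in Section 4. The
main result, a multi-point form of (\ref{1.2}), is Proposition \ref{pmain} in
Section 5. Symmetry about both diagonals is the subject of Section 6, where we
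cover only the critical diagonal weights ($\alpha=1$ in the notation of
\cite{FR07}). Limits are taken in Section 7.

\section{Log-gamma polymer and geometric RSK}
We label rows and columns by the non-zero integers, regarding $-1$ and $1$ as
adjacent. Given positive weights $w_x$, let $Z(x\to y)$ be the sum, over
up/right paths from $x$ to $y$, of the product of the weights of all sites on
the path, end points included. For $x=(i,j)$ in the positive quadrant write
$$
o=(1,1),\qquad Z(x)=Z(o\to x),\qquad d(x)=i-j,\qquad g_x=1/w_x .
$$
The sites with $d(x)=d$ form diagonal $d$. In the log-gamma polymer the
$g_{i,j}$ are independent, with law proportional to
\begin{equation}\label{2.1}
g^{a_i+b_j}e^{-g}\,{dg\over g},\qquad a_i+b_j>0 .
\end{equation}

A Young diagram $\lambda$ is viewed as a set of cells in the positive
quadrant. Its rim consists of the cells $x$ with $x+(1,1)\notin\lambda$. With
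$e_1=(1,0)$ and $e_2=(0,1)$, we write $u\nearrow v$ if $u,v\in\lambda$ and
$v-u\in\{e_1,e_2\}$. For a positive array $t$ on $\lambda$, let $\Pi_x(t)$ be
the product of $t$ over those of $x,x-(1,1),x-(2,2),\dots$ which lie in
$\lambda$. With $\lambda_i=\max\{j:(i,j)\in\lambda\}$ and
$\lambda'_j=\max\{i:(i,j)\in\lambda\}$, define the monomial
$$
M(t)=\prod_i\Big({\Pi_{(i,\lambda_i)}(t)\over\Pi_{(i-1,\lambda_i)}(t)}\Big)^{a_i}
\prod_j\Big({\Pi_{(\lambda'_j,j)}(t)\over\Pi_{(\lambda'_j,j-1)}(t)}\Big)^{b_j}.
$$
If $\Pi_x(t)=\prod_{y\le x}z_y$ for every rim cell $x$, the order being
componentwise, then $M(t)=\prod_{(i,j)\in\lambda}z_{i,j}^{a_i+b_j}$.

Kirillov's geometric Robinson-Schensted-Knuth (RSK) correspondence
\cite{Ki01} is a bijection $w\mapsto t$ of the positive arrays on $\lambda$.
It is known (\cite{OSZ14} for rectangles, \cite{NZ17,BZ19} in general) that it
maps $\prod dw_x/w_x$ to $\prod dt_x/t_x$, that
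$$
t_x=Z(x),\qquad \Pi_x(t)=\prod_{y\le x}w_y\qquad(x\mbox{ on the rim}),
$$
and that
$$
\sum_{x\in\lambda}{1\over w_x}=\cE(t):={1\over t_o}+\sum_{u\nearrow v}{t_u\over t_v}.
$$
Under (\ref{2.1}), the partition functions along the rim are therefore the
rim entries of an array with law proportional to
\begin{equation}\label{2.2}
M(t)^{-1}e^{-\cE(t)}\prod_{x\in\lambda}{dt_x\over t_x}.
\end{equation}
When $\lambda$ is symmetric, the correspondence restricts to a bijection of
the symmetric arrays which preserves $\prod_{i\ge j}dw_{i,j}/w_{i,j}$
\cite{OSZ14,BZ19}.

\section{Insertion into positive definite matrices}
An environment with $w_{-x}=w_x$ is specified by the two arrays
$$
g_{i,j}=1/w_{i,j},\qquad \tg_{i,j}=1/w_{i,-j}\qquad(i,j\ge1).
$$
In this section and the next they are arbitrary positive numbers. We will map
their restrictions to $\lambda$ to two new arrays $\sigma,\beta$ on $\lambda$.

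Adjoin to the positive quadrant the auxiliary sites $(p,0)$ and $(0,q)$ with
$p,q\ge1$, to be called axis sites, and put $\sigma=1$ there. For a function
$D$ on $\lambda$ and the axis sites let
\begin{equation}\label{3.1}
Q(D)=\sum_{x\in\lambda}\sigma_xD_x\big(\beta_xD_x-2D_{x-e_1}-2D_{x-e_2}\big).
\end{equation}
If $D$ vanishes on the axes then $Q(D)=D^TLD$, where the non-zero entries of
$L$ are
$$
L_{xx}=\sigma_x\beta_x,\qquad L_{uv}=L_{vu}=-\sigma_v\quad(u\nearrow v).
$$
Let $\Omega_\lambda$ be the set of $(\sigma,\beta)$ for which every $\sigma_x$
is positive and $L$ is positive definite. On this set every $\beta_x$ is
positive too.

The arrays are built one cell at a time, in any fixed order for which the
cells present always form a Young diagram. Suppose that $v=(i,j)$ is to be
added to $\lambda$, giving $\lambda^*$. Put $d=i-j$ and $k=\min(i,j)$, and let
$$
u_r=v-(k-r)(1,1),\qquad u_r^-=u_r-e_1,\qquad u_r^+=u_r-e_2 .
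$$
Thus $u_1,\dots,u_k=v$ are the cells of $\lambda^*$ on diagonal $d$, and
$u_r^\pm$ lies on diagonal $d\pm1$. If $d=0$, both of $u_1^\pm$ are axis
sites. If $d\ne0$, one of them is a cell $z\in\lambda$, the other is an axis
site $z'$, and $u_0$ is the axis site adjacent to $z$. Abbreviate
$\sigma_r=\sigma_{u_r}$, $\beta_r=\beta_{u_r}$ and
$\sigma_r^\pm=\sigma_{u_r^\pm}$. Starting from $\kappa_1=\tg_v$, define
\begin{equation}\label{3.2}
c_r=\kappa_r\sigma_r^-\sigma_r^+\quad(r\le k),\qquad
\sigma_r^*=\sigma_r+c_r\beta_r,\quad
\kappa_{r+1}={c_r\over\sigma_r\sigma_r^*}\quad(r<k).
\end{equation}
The new arrays $(\sigma^*,\beta^*)$ are obtained as follows.
\begin{itemize}
\item For $r<k$, replace $\sigma_r$ by $\sigma_r^*$.
\item At the new cell set $\sigma^*_v=\sigma_k^*=c_kg_v$ and $\beta_v^*=g_v$.
\item For $2\le r\le k$, add $\kappa_r(\sigma_r^\mp-\sigma_r^\pm)$ to
$\beta_{u_r^\pm}$. If $d\ne0$, add $\tg_v$ to $\beta_z$.
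\end{itemize}
The use of local moves along a diagonal follows \cite{OSZ14}. The moves
themselves push an extra edge through a network by star-triangle
transformations, an idea which appears in the electrical $R$-matrix of Lam and
Pylyavskyy \cite{LP12}.

\begin{prop}\label{p1}
The map $(g,\tg)\mapsto(\sigma,\beta)$ is a bijection from pairs of positive
arrays on $\lambda$ onto $\Omega_\lambda$. It satisfies
\begin{align}
\det L&=\prod_{x\in\lambda}\sigma_xg_x,\label{3.3}\\
\prod_{x\in\lambda}{d\sigma_x\over\sigma_x}\,d\beta_x
&=\prod_{x\in\lambda}{d\tg_x\over\tg_x}\,dg_x,\label{3.4}\\
\Pi_x(\sigma)&=\prod_{y\le x}g_y\tg_y\qquad(x\mbox{ on the rim}),\label{3.5}\\
\sum_{x\in\lambda}(g_x+\tg_x)&=\sum_{x\in\lambda}\beta_x+\sigma_o^2L^{-1}(o,o).\label{3.6}
\end{align}
\end{prop}

\noindent{\bf Proof.}\quad
We examine one insertion. Let $\bar Q$ and $\bar Q^*$ be the forms
(\ref{3.1}) before and after it, minimized over the values of $D$ at the cells
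of diagonal $d$. No two of these cells are adjacent. With
$$
X_r=D_{u_r^-}+D_{u_r^+},\qquad Y_r=\sigma_r^-D_{u_r^-}+\sigma_r^+D_{u_r^+},
$$
the terms of $Q$ containing $D_{u_r}$, $r<k$, are
$\sigma_r\beta_rD_{u_r}^2-2D_{u_r}(\sigma_rX_r+Y_{r+1})$. Their minimum is
$$
-{1\over\beta_r}\Big(\sigma_rX_r^2+2X_rY_{r+1}+{Y_{r+1}^2\over\sigma_r}\Big).
$$
Replacing $\sigma_r$ by $\sigma_r^*$ changes this by
$-c_rX_r^2+\kappa_{r+1}Y_{r+1}^2$, and the new cell contributes $-c_kX_k^2$.
For $r\ge2$ we have
$$
\kappa_rY_r^2-c_rX_r^2
=\sum_\pm\kappa_r\sigma_r^\pm(\sigma_r^\pm-\sigma_r^\mp)D_{u_r^\pm}^2,
$$
which is cancelled by the changes in $\beta_{u_r^\pm}$. The change in
$\beta_z$ contributes $c_1D_z^2$. Hence
\begin{equation}\label{3.7}
\bar Q^*-\bar Q=
\begin{cases}
-\tg_v\sigma_z\,(2D_zD_{z'}+D_{z'}^2),&d\ne0,\\
-\tg_v\,(D_{(1,0)}+D_{(0,1)})^2,&d=0.
\end{cases}
\end{equation}

Taking $D=0$ on the axes, we see that eliminating diagonal $d$ leaves the same
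Schur complement in $L$ and in $L^*$. The eliminated blocks are diagonal with
positive entries. So $L^*$ is positive definite if and only if $L$ is, and
$\det L^*/\det L=g_v\sigma_k^*\prod_{r<k}\sigma_r^*/\sigma_r$, which gives
(\ref{3.3}). Given any point of $\Omega_{\lambda^*}$, the insertion is undone
uniquely by setting $g_v=\beta_v^*$, $c_k=\sigma_k^*/g_v$ and, for decreasing
$r$,
$$
\kappa_r={c_r\over\sigma_r^-\sigma_r^+},\qquad
{1\over\sigma_{r-1}}={1\over\sigma_{r-1}^*}+\kappa_r\beta_{r-1},\qquad
c_{r-1}=\kappa_r\sigma_{r-1}\sigma_{r-1}^*,
$$
and then subtracting the increments of $\beta$. All the displayed quantities
are positive, so insertion is a bijection
$\Omega_\lambda\times(0,\infty)^2\to\Omega_{\lambda^*}$.

For (\ref{3.4}), regard the insertion as the succession of changes of variable
$\tg_v\mapsto c_1$, then $(\sigma_r,c_r)\mapsto(\sigma_r^*,c_{r+1})$ for
$r=1,\dots,k-1$, then $c_k\mapsto\sigma_k^*$, and finally the shifts of
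$\beta$. Since $c_{r+1}\sigma_r^*$ is a fixed multiple of $c_r/\sigma_r$, the
Jacobian of the $r$th step in logarithmic variables is
$$
{\partial(\log\sigma_r^*,\log(c_r/\sigma_r))\over\partial(\log\sigma_r,\log c_r)}
={\sigma_r\over\sigma_r^*}+{c_r\beta_r\over\sigma_r^*}=1 .
$$
The maps $\tg_v\mapsto c_1$ and $c_k\mapsto\sigma_k^*$ are rescalings. The
shifts act on diagonals $d\pm1$ and do not depend on the values of $\beta$
there. This proves (\ref{3.4}).

Multiplying together the relations (\ref{3.2}) gives
$$
\Pi_v(\sigma^*)\,\Pi_{v-(1,1)}(\sigma)
=g_v\tg_v\,\Pi_{v-e_1}(\sigma)\,\Pi_{v-e_2}(\sigma),
$$
and (\ref{3.5}) follows by induction. Finally, $-\sigma_o^2L^{-1}(o,o)$ is the
minimum of $Q$ when $D_{(1,0)}=1$ and all other axis values are zero. By
(\ref{3.7}) this minimum is unchanged if $d\ne0$ and drops by $\tg_v$ if
$d=0$. The sum of the $\beta_x$ grows by $g_v+\tg_v$ in the first case and by
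$g_v$ in the second, so (\ref{3.6}) holds. \hfill$\square$

\section{The inverse matrix and lattice paths}
Let $x,y$ lie in the positive quadrant. A path from $-y$ to $x$ visits exactly
one of the quadrants $\{i>0>j\}$ and $\{j>0>i\}$. Let $R(x,y)$ be the total
weight of the paths which visit the first. Cutting such a path at the
anti-diagonal and reflecting its first part shows that
\begin{equation}\label{4.1}
R(x,y)=\sum_{s\ge1}{1\over w_{s,-s}}\,Z((s,-s)\to x)\,Z((-s,s)\to y).
\end{equation}
The point reflection exchanges the two quadrants, so
\begin{equation}\label{4.2}
Z^\bullet(x):=Z(-x\to x)=2R(x,x).
\end{equation}
We also need a sum over non-intersecting paths. Let $S(x)$ be the total weight
of the pairs of paths which start at $(s,-s)$ and $(-s,s)$ for some $s\ge1$,
end at $x$, and have no other site in common. Here $w_x$ and
$w_{s,-s}=w_{-s,s}$ are each counted once only.

\begin{prop}\label{p2}
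For cells $x,y$ on the rim of $\lambda$ with $d(x)\le d(y)$,
\begin{equation}\label{4.3}
L^{-1}(x,y)=R(x,y),\qquad \sigma_oL^{-1}(x,o)=Z(x),\qquad 1/\sigma_x=S(x).
\end{equation}
\end{prop}

\noindent{\bf Proof.}\quad
The plan is to extend $R$ from the rim to all of $\lambda$ by harmonic
functions, and to compare the extension with $L^{-1}$. Call a function $f$ on
$\lambda$ and the axis sites harmonic at $x\in\lambda$ if
$\partial Q/\partial D_x$ vanishes at $f$, that is, if
$$
\sigma_x\beta_xf(x)=\sigma_x\big(f(x-e_1)+f(x-e_2)\big)+\sum_{y:\,x\nearrow y}\sigma_yf(y).
$$
Start from the empty diagram with any data $f=\xi$ on the axes. At each
insertion leave $f$ unchanged off diagonal $d$, and put
\begin{align}
f^*(u_r)&={1\over\beta_r}\Big(X_r+{Y_{r+1}\over\sigma_r^*}\Big)\quad(1\le r<k),
\qquad f^*(v)=w_vX_k,\label{4.4}\\
f^*(u_0)&=f(u_0)-\tg_vf(z')\quad(\mbox{if }d\ne0),\label{4.5}
\end{align}
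where $X_r,Y_r$ are formed from $f$. Then $f$ remains harmonic at every cell.
Indeed (\ref{4.4}) gives the minimizing values on diagonal $d$. The site $u_0$
enters the forms only through the term $-2\sigma_zD_zD_{u_0}$, so by
(\ref{3.7}) the form $\bar Q^*$ with the new axis values differs by a constant
from $\bar Q$ with the old ones.

By the last site of a diagonal we mean its rim cell, or its axis site if it
has no cells. When $v$ is inserted, the last sites of diagonals $d-1$ and
$d+1$ are $v-e_1$ and $v-e_2$. Two facts follow from (\ref{4.4}) and
(\ref{4.5}) by induction. First, on the rim
\begin{equation}\label{4.6}
f(x)=\sum_p\xi_{(p,0)}Z((p,1)\to x)+\sum_q\xi_{(0,q)}Z((1,q)\to x).
\end{equation}
Second, on a diagonal with last site $(i,j)$, the values of $f$ depend only on
the $\xi_{(p,0)}$ with $p\le i$ and the $\xi_{(0,q)}$ with $q\le j$.

Let $H_q$ be the function $f$ for which $\xi$ is the indicator of $(0,q)$. The
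axis values of $H_1$ never change, so $H_1=\sigma_oL^{-1}(\cdot,o)$ on
$\lambda$. With (\ref{4.6}) this gives the second formula in (\ref{4.3}).

Next put $T_q(i,j)=Z((1,-q)\to(i,-j))$ for $i,j\ge1$, and
$T_q(0,j)=\delta_{j,q}$. Then $T_q(i,j)=0$ for $j>q$, and
\begin{equation}\label{4.7}
\tg_{i,j}T_q(i,j)=T_q(i-1,j)+T_q(i,j+1).
\end{equation}
Let $F_q$ be the function $f$ with $\xi_{(p,0)}=T_q(p,1)$ and with $\xi=0$ on
the vertical axis. It stays zero on that axis. Define also
$F_q(0,0)=\delta_{q,1}-\sigma_oF_q(o)$. For the empty diagram this is read as
$\delta_{q,1}$, and $(0,0)$ is taken as the last site of diagonal $0$. An
insertion on diagonal $0$ increases $\sigma_oF_q(o)$ by
$c_1X_1=\tg_vF_q(1,0)$. So the rule
$F_q^*(d,0)=F_q(d,0)-\tg_vF_q(d+1,0)$ holds for $d=0$ as well as for $d\ge1$.
We claim that, whenever $(i,j)$ is the last site of diagonal $d\ge0$,
\begin{equation}\label{4.8}
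F_q(d,0)=(-1)^jT_q(i,j+1).
\end{equation}
This is true initially. Inserting $(i,j)$ produces the value
$(-1)^{j-1}(T_q(i-1,j)-\tg_{i,j}T_q(i,j))$, so it persists by (\ref{4.7}).

Now define
$$
\hat R(x,y)=\sum_qF_q(x)H_q(y),
$$
a finite sum by the second fact above. A path counted by $R(x,y)$ enters the
quadrant $\{i>0>j\}$ at some $(1,-q)$ and leaves it at some $(p,-1)$. Hence
$\hat R=R$ on the rim, by (\ref{4.6}). Transposing $\tg$ exchanges $T_q(p,1)$
and $T_p(q,1)$. It follows that the definition of $\hat R$ is invariant under
transposing all the data and exchanging the two arguments.

Suppose that $(i,j)$ is the last site of diagonal $d\ge0$, and that
$y\in\lambda$ has $d(y)\ge d$. The rim cell on the diagonal of $y$ has second
coordinate at most $j$, so $H_q(y)=0$ for $q>j$. For $q\le j$, (\ref{4.8})
gives $F_q(d,0)=0$. Therefore $\sum_qF_q(d,0)H_q(y)=0$. Extend $L^{-1}$ by
zero to the axis sites and put $E=\hat R-L^{-1}$. For $y\in\lambda$ we have
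shown that
\begin{equation}\label{4.9}
E(x,y)=0\quad\mbox{if $d(x)\le d(y)$ and $x$ is an axis site or $x=o$.}
\end{equation}
Here the case $x=o$ comes from $d=0$ and the formula for $H_1$, and the
vertical axis from the vanishing of $F_q$ there.

We now prove by induction on the insertions that $E(x,y)=0$ for all
$x,y\in\lambda$ with $d(x)\le d(y)$. Consider the state just after an
insertion on diagonal $d$. There are three cases.

If neither $x$ nor $y$ is on diagonal $d$, then $\hat R(x,y)$ has not changed.
Nor has $L^{-1}(x,y)$, by the equality of Schur complements.

If $d(x)=d<d(y)$, then $E(\cdot,y)$ is harmonic at $x$. It vanishes at the
neighbours of $x$, by the first case and (\ref{4.9}), so it vanishes at $x$.
The case $d(x)<d=d(y)$ follows by transposition.

If $d(x)=d(y)=d$, we may assume by transposition that $d\ge0$. We now know
that $E(\cdot,y)$ vanishes on diagonals $d-2$ and $d-1$. Its harmonicity at a
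cell $u_r^-$ therefore reads
$$
\sigma_r^-E(u_{r-1},y)+\sigma_r^*E(u_r,y)=0 .
$$
For $d\ge1$ this holds for $1\le r\le k$, and $E(u_0,y)=0$ by (\ref{4.9}). For
$d=0$ it holds for $2\le r\le k$, and $E(u_1,y)=0$ by (\ref{4.9}). Either way
$E(\cdot,y)$ vanishes on diagonal $d$. This completes the induction and proves
the first formula in (\ref{4.3}).

For the last formula, note that $\sigma_v$ keeps the value given to it on
insertion for as long as $v$ is on the rim. If $k=1$, only one pair of paths
contributes to $S(v)$, and the claim is (\ref{3.5}). If $k\ge2$, write
$v^\pm=u_k^\pm$. Just after $v$ is inserted, its only neighbours are $v^\pm$.
Inverting $L$ in block form and using the first formula gives
$$
R(v,v)={w_v\over\sigma_v}+w_v^2\big(R(v^-,v^-)+2R(v^-,v^+)+R(v^+,v^+)\big).
$$
On the other hand, sorting paths by their first and last steps shows that
$R(v,v)$ is $w_v^2$ times the sum of $R(x,y)$ over $x,y\in\{v^-,v^+\}$. Hence
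$1/\sigma_v=w_v(R(v^+,v^-)-R(v^-,v^+))$. By (\ref{4.1}) and the
Lindstr\"om-Gessel-Viennot theorem this equals $S(v)$. \hfill$\square$

\section{Environments with a point reflection symmetry}
Let all the $g_{i,j}$ and $\tg_{i,j}$ now be independent, each with the law
(\ref{2.1}). By Proposition \ref{p1}, the law of $(\sigma,L)$ on
$\Omega_\lambda$ is proportional to the case $\gamma=1$ of
\begin{equation}\label{5.1}
{M(\sigma)\over\det L}
\exp\Big(-\sum_x{L_{xx}\over\sigma_x}-\gamma^2\sigma_o^2L^{-1}(o,o)\Big)
\prod_x{d\sigma_x\over\sigma_x}\,dL_{xx}.
\end{equation}

To split this into two copies of (\ref{2.2}) we use an integral from the
theory of reinforced processes, due to Sabot, Tarr\`es and Zeng
\cite{STZ17,SZ19} (see also \cite{LW20}). Fix non-positive off-diagonal
entries for a symmetric matrix $L$, and vectors $\rho>0$ and $\eta\ge0$. Then
\begin{equation}\label{5.2}
\int_{L>0}e^{-\rho^TL\rho-\eta^TL^{-1}\eta}\,{\prod_xdL_{xx}\over\sqrt{\det L}}
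=e^{-2\eta\cdot\rho}\prod_x{\sqrt\pi\over\rho_x},
\end{equation}
the integral being over the diagonal entries which make $L$ positive definite.

For completeness we recall why. In one dimension (\ref{5.2}) is classical. In
general split off one index, writing
$L=\big(\begin{smallmatrix}h&-\mu^T\\-\mu&L_1\end{smallmatrix}\big)$,
$\rho=(\rho_0,\rho_1)$ and $\eta=(\eta_0,\eta_1)$. Apply the induction
hypothesis to the Schur complement $L_1-\mu\mu^T/h$, with the vectors $\rho_1$
and $\eta_1+\eta_0\mu/h$. What remains is the integral against $h^{-1/2}dh$ of
$$
\exp\big(-2\eta_1\cdot\rho_1+2\rho_0\,\mu\cdot\rho_1-h\rho_0^2-(\eta_0+\mu\cdot\rho_1)^2/h\big),
$$
and the one-dimensional case finishes the proof.

With Section 6 in mind we state the splitting for a general graph. Let $V$ be
a finite connected simple graph with oriented edges $u\nearrow v$ and a marked
vertex $o$. Let $\gamma>0$, and let $M$ be a monomial with real exponents. As
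before, $L$ has off-diagonal entries $L_{uv}=L_{vu}=-\sigma_v$ for
$u\nearrow v$, and zero otherwise.

\begin{prop}\label{p3}
Suppose that $(\sigma,L)$ has law proportional to (\ref{5.1}) on
$\{\sigma>0,\,L>0\}$, and that $t',t''$ are independent arrays on $V$, each
with law proportional to
$$
M(t)^{-1}e^{-\cE_\gamma(t)}\prod_x{dt_x\over t_x},\qquad
\cE_\gamma(t)={\gamma\over t_o}+\sum_{u\nearrow v}{t_u\over t_v}.
$$
Let $D$ be, conditionally on $(\sigma,L)$, a centred Gaussian vector with
covariance $2L^{-1}$, and let $\phi=\gamma\sigma_oL^{-1}(\cdot,o)$. Then, with
operations taken entrywise,
\begin{equation}\label{5.3}
(D,\,1/\sigma)\eqd(t'-t'',\,t't''),\qquad
(\phi,\,1/(\sigma\phi))\eqd(t',t'').
\end{equation}
\end{prop}

\noindent{\bf Proof.}\quad
The joint law of $(\sigma,L,D)$ is proportional to (\ref{5.1}) times
$\sqrt{\det L}\,e^{-D^TLD/4}\prod dD_x$. Put
$\rho_x=(1/\sigma_x+D_x^2/4)^{1/2}$, and let $\eta$ equal $\gamma\sigma_o$ at
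$o$ and zero elsewhere. The total exponent is then
$$
-\rho^TL\rho-\eta^TL^{-1}\eta-\sum_{u\nearrow v}\sigma_v\big(2\rho_u\rho_v-D_uD_v/2\big).
$$
By (\ref{5.2}), the law of $(\sigma,D)$ is proportional to
$$
M(\sigma)\exp\Big(-2\gamma\sigma_o\rho_o
-\sum_{u\nearrow v}\sigma_v\big(2\rho_u\rho_v-D_uD_v/2\big)\Big)
\prod_x{d\sigma_x\,dD_x\over2\rho_x\sigma_x}.
$$
Change variables to $t'=\rho+D/2$ and $t''=\rho-D/2$, which range over all
positive arrays. Then $t'-t''=D$ and $t't''=1/\sigma$, while
$$
2\sigma_o\rho_o={1\over t'_o}+{1\over t''_o},\qquad
\sigma_v\Big(2\rho_u\rho_v-{D_uD_v\over2}\Big)={t'_u\over t'_v}+{t''_u\over t''_v},\qquad
{d\sigma_x\,dD_x\over2\rho_x\sigma_x}={dt'_x\,dt''_x\over t'_x\,t''_x}.
$$
Since $M(\sigma)=M(t')^{-1}M(t'')^{-1}$, the first identity follows.

For the second we use a change of variables of the kind made in \cite{STZ17}.
Fix $\sigma$. If $L>0$ then $\phi=L^{-1}\eta$ is positive, because $L$ is
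irreducible with non-positive off-diagonal entries. Conversely, any positive
$\phi$ determines the diagonal of $L$ through $L\phi=\eta$. The resulting
matrix is positive definite, since
$$
D^TLD=\eta_o{D_o^2\over\phi_o}
+\sum_{u\nearrow v}\sigma_v\phi_u\phi_v\Big({D_u\over\phi_u}-{D_v\over\phi_v}\Big)^2.
$$
Differentiating $L\phi=\eta$ gives $\phi_x\,dL_{xx}=-(L\,d\phi)_x$, so that
$\prod dL_{xx}=\det L\prod d\phi_x/\phi_x$. With $t'=\phi$ and
$t''=1/(\sigma\phi)$, the same equation gives
$$
{L_{xx}\over\sigma_x}={\gamma\,\delta_{x,o}\over t'_o}
+\sum_{u:\,u\nearrow x}{t'_u\over t'_x}+\sum_{v:\,x\nearrow v}{t''_x\over t''_v},\qquad
\gamma^2\sigma_o^2L^{-1}(o,o)={\gamma\over t''_o}.
$$
Thus (\ref{5.1}) again factorizes in the required way. \hfill$\square$

\medskip
Our main result is obtained by restricting (\ref{5.3}) to the rim.

\begin{prop}\label{pmain}
Let $w_{-x}=w_x$, and let the variables $1/w_{i,j}$ and $1/w_{i,-j}$
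$(i,j\ge1)$ be independent gamma variables of shape $a_i+b_j>0$. Let $Z',Z''$
be independent copies of the log-gamma field $Z$. Given a Young diagram
$\lambda$, let $(D_x)$ be indexed by its rim and, conditionally on $w$,
centred Gaussian with covariance $2R(x,y)$ for $d(x)\le d(y)$. Then, jointly
for all $x$ on the rim,
\begin{align}
\big(D_x,\;S(x)\big)&\eqd\big(Z'(x)-Z''(x),\;Z'(x)Z''(x)\big),\label{5.4}\\
\big(Z(x),\;S(x)/Z(x)\big)&\eqd\big(Z'(x),\;Z''(x)\big).\label{5.5}
\end{align}
In particular $N\sqrt{Z^\bullet(x)}\eqd Z'(x)-Z''(x)$ for every $x$.
Equivalently, for real $s$,
\begin{equation}\label{5.6}
\big\langle e^{-s^2Z^\bullet(x)/2}\big\rangle
=\big|\big\langle e^{\ii sZ(x)}\big\rangle\big|^2 .
\end{equation}
\end{prop}

\noindent{\bf Proof.}\quad
Apply Proposition \ref{p3} with $V=\lambda$ and $\gamma=1$. By (\ref{2.2}) the
rim entries of $t',t''$ are distributed as $Z',Z''$. By Proposition \ref{p2},
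on the rim $2L^{-1}$ is the stated covariance, $1/\sigma=S$ and $\phi=Z$. This
gives (\ref{5.4}) and (\ref{5.5}). The conditional variance of $D_x$ is
$Z^\bullet(x)$ by (\ref{4.2}), and taking characteristic functions gives
(\ref{5.6}). \hfill$\square$

\medskip
According to (\ref{5.5}), along any rim the symmetric environment contains two
independent log-gamma polymers. One is the polymer in the positive quadrant,
and the other is a ratio of path sums.

Formula (\ref{5.6}) can be made fully explicit. Let $x=(m,n)$ with $m\ge n$.
After adding a constant to the $a_i$ and subtracting it from the $b_j$, we may
suppose that $b_j<0<a_i$ for $i\le m$, $j\le n$. For ${\rm Re}\,s>0$ it is
known (\cite[Theorem 3.8]{COSZ14}, in the form quoted in \cite{BCR13}) that
$\langle e^{-sZ(x)}\rangle$ equals
$$
\Phi(s)={1\over(2\pi\ii)^nn!}\int_{(\ii\mathbb R)^n}
{\prod_{j,k=1}^n\Gamma(z_j-b_k)\over\prod_{j\ne k}\Gamma(z_j-z_k)}
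\prod_{j=1}^n\Big(s^{b_j-z_j}\prod_{i=1}^m{\Gamma(a_i+z_j)\over\Gamma(a_i+b_j)}\Big)
\,dz_1\cdots dz_n .
$$
For $|\arg s|\le\pi/2$, Stirling's formula bounds the integrand by a
polynomial times $\exp(-{\pi\over2}(m-n+1)\sum|z_j|)$, locally uniformly in
$s\ne0$. The formula therefore extends to imaginary $s\ne0$, and
\begin{equation}\label{5.7}
\big\langle e^{-s^2Z^\bullet(m,n)/2}\big\rangle=\Phi(\ii s)\,\Phi(-\ii s),\qquad s>0 .
\end{equation}
This product of two integrals takes the place of the average over
$U(l)\oplus U(l)$.

\section{Environments symmetric about both diagonals}
Suppose now that $w_{i,j}=w_{j,i}=w_{-j,-i}$. Equivalently, $w_{-x}=w_x$ and
both arrays $g,\tg$ are symmetric. Given $a_i>0$, choose independently
\begin{equation}\label{6.1}
g_{i,j},\,\tg_{i,j}\sim{\rm Gamma}(a_i+a_j)\quad(i>j),\qquad
\tfrac12g_{i,i},\,\tfrac12\tg_{i,i}\sim{\rm Gamma}(a_i).
\end{equation}
The positive quadrant then carries the symmetric polymer of \cite{OSZ14} with
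its boundary parameter set to zero, which is the critical value. We denote its
partition function $Z(x)$ by $Z_{\rm s}(x)$, and write $Z^\boxtimes_n$ for the
partition function from $(-n,-n)$ to $(n,n)$.

\begin{prop}\label{p5}
Let $\lambda$ be a symmetric Young diagram and let $Z_{\rm s}',Z_{\rm s}''$ be
independent copies of $Z_{\rm s}$. The vector
$(Z_{\rm s}'(x)-Z_{\rm s}''(x))$, indexed by the rim cells with $d(x)\ge0$, has
the law of a vector which, conditionally on $w$, is centred Gaussian with
covariance $2R(x,y)+2R(y^T,x)$ for $d(x)\le d(y)$. Here $y^T$ is the transpose
of $y$. In particular
\begin{equation}\label{6.2}
N\sqrt{2Z^\boxtimes_n}\eqd Z_{\rm s}'(n,n)-Z_{\rm s}''(n,n),\qquad
\big\langle e^{-s^2Z^\boxtimes_n}\big\rangle
=\big|\big\langle e^{\ii sZ_{\rm s}(n,n)}\big\rangle\big|^2 .
\end{equation}
\end{prop}

\noindent{\bf Proof.}\quad
Let $\lambda^+$ be the set of cells with $d\ge0$. Build $\lambda$ in steps,
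each consisting of one cell with $d=0$, or of a cell with $d\ge1$ followed by
its transpose. An insertion on diagonal $d$ uses only $\sigma$ on diagonals
$d-1,d,d+1$ and $\beta$ on diagonal $d$. Apart from creating the new cell, it
changes only $\sigma$ on diagonal $d$ and, additively, $\beta$ on diagonals
$d\pm1$. So for $d\ge1$ the insertion on diagonal $-d$ is unaffected by the
one on diagonal $d$, and is its mirror image. The same is true of the inverse
insertions.

Consequently the bijection of Proposition \ref{p1} restricts to one between
symmetric data. Seen on $\lambda^+$, each step is a single insertion, except
that for $d=1$ the increments of $\beta$ on diagonal $0$ are doubled. This does
not affect the Jacobian, so (\ref{3.4}) holds with the products restricted to
$\lambda^+$.

Let $L^+$ be the restriction of $L$ to $\lambda^+$, with $L_{xx}$ halved when
$d(x)=0$. For symmetric $D$ vanishing on the axes we have
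$Q(D)=2D^TL^+D$. If $L^+$ is positive definite then so is $L$, since on
antisymmetric functions $Q/2$ is given by a principal submatrix of $L^+$. The
converse is clear. Moreover
\begin{equation}\label{6.3}
(L^+)^{-1}(x,y)=L^{-1}(x,y)+L^{-1}(x,y^T).
\end{equation}
By (\ref{3.7}), minimizing $Q$ over diagonals $\pm d$ gives the same result
before and after a step, and for symmetric data the minimizer is symmetric.
Thus the corresponding Schur complement of $L^+$ is unchanged. As in the proof
of (\ref{3.3}), it follows that
$\det L^+=2^{-\ell}\prod_{x\in\lambda^+}\sigma_xg_x$, where $\ell$ is the
number of cells on diagonal $0$.

The law (\ref{6.1}) is proportional to
$$
\Big(\prod_{(i,j)\in\lambda}(g_{i,j}\tg_{i,j})^{a_i+a_j}e^{-g_{i,j}-\tg_{i,j}}\Big)^{1/2}
\prod_{x\in\lambda^+}{dg_x\,d\tg_x\over g_x\,\tg_x}.
$$
Take $b_j=a_j$ in $M$. By (\ref{3.5}) the monomial here is $M(\sigma)^{1/2}$.
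By (\ref{3.6}) and (\ref{6.3}),
$$
{1\over2}\sum_{x\in\lambda}(g_x+\tg_x)
=\sum_{x\in\lambda^+}{L^+_{xx}\over\sigma_x}+{\sigma_o^2\over4}(L^+)^{-1}(o,o).
$$
Hence $(\sigma,L^+)$ has the law (\ref{5.1}) on $V=\lambda^+$, with
$\gamma=1/2$ and with $M^{1/2}$ in place of $M$.

On the other hand, by the last statement of Section 2, the geometric RSK array
of the symmetric polymer has law proportional to
$M(t)^{-1/2}e^{-\cE(t)/2}\prod_{x\in\lambda^+}dt_x/t_x$. For symmetric $t$,
the function $\cE(t)/2$ is precisely $\cE_{1/2}(t)$ for the graph $\lambda^+$.
Proposition \ref{p3} now applies, and (\ref{6.3}) and Proposition \ref{p2}
identify the covariance. At $x=y=(n,n)$ it is $4R(x,x)=2Z^\boxtimes_n$.
\hfill$\square$

\medskip
The last passage model of \cite[Section 6]{FR07} has a further free parameter
on the diagonal. Including it here multiplies the law of $(\sigma,L^+)$ by a
power of $\prod g_{i,i}$, which is not a monomial in $\sigma$. Proposition
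\ref{p3} then no longer applies, and we leave that case open.

\section{Zero temperature, large size and weak noise}
When the fluctuations of the free energy are large, the Gaussian factor in our
identities becomes negligible.

\begin{prop}\label{p6}
Consider a sequence of models in which the parameters and the point $x$ may
vary. Suppose that $(\log Z(x)-A)/B$ converges in law to a continuous
distribution function $F$, for constants $A$ and $B$ with $B\to\infty$. Then
$$
{\rm Pr}\Big({\log Z^\bullet(x)-2A\over2B}\le s\Big)\to F(s)^2 .
$$
The same holds with $Z_{\rm s}(n,n)$ and $Z_n^\boxtimes$ in place of $Z(x)$
and $Z^\bullet(x)$.
\end{prop}

\noindent{\bf Proof.}\quad
As $F$ is continuous and $B\to\infty$, the probability that
$|\log Z'-\log Z''|\le1$ tends to zero. Outside this event, $\log|Z'-Z''|$ is
within $1$ of $\max(\log Z',\log Z'')$. Now take logarithms of absolute values
in (\ref{1.2}) or (\ref{6.2}), and note that $B^{-1}\log|N|\to0$.
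\hfill$\square$

\medskip
For a first application, multiply all parameters by $\epsilon$ and let
$\epsilon\to0$, with $A=0$ and $B=1/\epsilon$. Then $\epsilon\log w_{i,j}$
tends in law to an exponential variable of rate $a_i+b_j$, and
$\epsilon\log Z$ to the corresponding last passage time. We recover
(\ref{1.1}) for exponential variables.

For a second, take $a_i=b_j=a>0$ and $x=(n,n)$, and let $n\to\infty$ with
$A=-2n\psi(a)$ and $B=(-n\psi''(a))^{1/3}$, where $\psi$ is the digamma
function. The hypothesis is known to hold for $Z$ with the Tracy-Widom
distribution $F_{\rm GUE}$ (see \cite[Theorem 1.2]{BCD21}), and for
$Z_{\rm s}$ with $F_{\rm GOE}$ \cite{IMS22}. Hence at every temperature
\begin{equation}\label{7.1}
{\rm Pr}\Big({\log Z^\bullet(n,n)-2A\over2B}\le s\Big)\to F_{\rm GUE}(s)^2,\qquad
{\rm Pr}\Big({\log Z_n^\boxtimes-2A\over2B}\le s\Big)\to F_{\rm GOE}(s)^2 .
\end{equation}

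In the weak noise limit the Gaussian survives. Let $\cZ(\tau,y)$ solve the
stochastic heat equation
$\partial_\tau\cZ={1\over2}\partial_y^2\cZ+\cZ\dot{\mathcal W}$, with
space-time white noise $\dot{\mathcal W}$ and initial condition $\delta_0$.

\begin{prop}\label{p7}
Let $\cZ',\cZ''$ be independent copies of $\cZ$. For each $\tau>0$,
\begin{equation}\label{7.2}
\cZ'(\tau,0)-\cZ''(\tau,0)\eqd
N\Big(\int_{-\infty}^\infty\cZ(\tau,y)\,\cZ(\tau,-y)\,dy\Big)^{1/2}.
\end{equation}
\end{prop}

\noindent{\bf Proof.}\quad
Put $\epsilon=(\tau/2n)^{1/2}$ and $a_i+b_j=\theta=2+2/\epsilon$. The weights
$\omega=(\theta-1)w$ have mean $1$ and variance $\epsilon/2$. For
$s=\pm1,\dots,\pm n$ let $y_s=\epsilon(2s-{\rm sgn}\,s)$, and define
$$
U(y_s)={1\over2\epsilon}\Big({\theta-1\over2}\Big)^{2n-1}{Z((s,-s)\to(n,n))\over w_{s,-s}},
\qquad
U_0={1\over\epsilon}\Big({\theta-1\over2}\Big)^{2n-1}Z(n,n).
$$
Read backwards from $(n,n)$, these are point-to-point partition functions of
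simple random walk in the independent weights $\omega$, normalized as
densities on the diffusive scale. By the intermediate disorder limit of
Alberts, Khanin and Quastel \cite{AKQ14} (see \cite[Section 7]{IMS22} for
inverse gamma weights), $U$ converges in law to $\cZ(\tau,\cdot)$ locally
uniformly, and $U_0$ to $\cZ(\tau,0)$. By (\ref{4.1}) and (\ref{4.2}), the
identity (\ref{1.2}) reads
$$
U_0'-U_0''\eqd N\Big({2I_n\over2+\epsilon}\Big)^{1/2},\qquad
I_n=2\epsilon\sum_s\omega_{s,-s}\,U(y_s)U(-y_s).
$$
The $\omega_{s,-s}$ are independent of $U$ and tend to $1$ in $L^1$. So the
part of $I_n$ with $|y_s|\le K$ converges in law to the integral in
(\ref{7.2}) restricted to $[-K,K]$. It remains to show that the rest has mean
$O(K^{-2})$ uniformly in $n$.

Let $W,W'$ be the end points of two independent simple random walks of $2n-1$
steps from the origin, and let $J$ be the number of their meetings before the
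final time. Then
\begin{equation}\label{7.3}
2\epsilon\sum_sy_s^2\big\langle U(y_s)U(-y_s)\big\rangle
={\epsilon\over2}\big\langle(1+\epsilon/2)^J\,W^2\,{\bf 1}_{W+W'=0}\big\rangle .
\end{equation}
Let $p_r$ be the $r$-step transition probability. Given a meeting at position
$b$ with $r$ steps to go, the mean of $W^2{\bf 1}_{W+W'=0}$ is
$$
\sum_cc^2p_r(c-b)p_r(c+b)\le r\max p_r\le\sqrt{2n},
$$
because $2c^2\le(c-b)^2+(c+b)^2$. Write
$(1+\epsilon/2)^J=1+{\epsilon\over2}\sum_{l=1}^J(1+\epsilon/2)^{l-1}$, and
apply this bound at time $0$ for the first term and at the $l$th meeting for
the others. It follows that (\ref{7.3}) is at most
${1\over2}\sqrt\tau\,\langle(1+\epsilon/2)^J\rangle$. This is bounded in $n$,
since $J/\sqrt n$ has bounded exponential moments, and the required tail
estimate follows. \hfill$\square$

\end{document}
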